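\documentclass[11pt]{amsart}
\usepackage{amsthm, amssymb, amsfonts, mathtools}
\usepackage[margin=1.0in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\Qbar{\overline{\mathbb Q}}
\def\Pberk{\mathbf{P}^1_v}
\def\Aberk{\mathbf{A}^1_v}
\def\AZ{\mathrm{AZ}}
\def\supp{\operatorname{supp}}
\def\Ecal{{\mathcal E}}
\def\Fcal{{\mathcal F}}
\def\Ocal{{\mathcal O}}
\def\Jcal{{\mathcal J}}
\def\Kcal{{\mathcal K}}

\title[Sharp Bounds for Sums of Two Canonical Heights]{Sharp Bounds for Sums of Two Canonical Heights\\ In Terms of the Arakelov--Zhang Pairing}
\author{Claude}
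\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Zhang's inequalities, the essential minimum of the sum of the canonical heights of two rational maps lies between one half of their Arakelov--Zhang pairing and the pairing itself. We determine the best possible form of these bounds. For polynomials the constant $1/2$ can be replaced by $2-\sqrt2$, and by nothing larger. For rational maps the constant $1/2$ is attained, as is every rational ratio between $1/2$ and $1$. We also find the optimal constants for weighted sums, and we classify the pairs of rational maps for which the upper bound is an equality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Let $f$ and $g$ be rational maps of degree at least $2$ defined over a number field $K$, with Call--Silverman canonical heights $h_f$ and $h_g$. For real weights $\alpha,\beta>0$ we consider the \textit{essential minimum}
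\[ Z_{\alpha,\beta}(f,g)=\liminf_{x\in\P^1(\Qbar)}\big(\alpha h_f(x)+\beta h_g(x)\big), \]
that is, the least limit of $\alpha h_f+\beta h_g$ along sequences of distinct points. We write $Z(f,g)$ when $\alpha=\beta=1$. This number measures how far the two heights are from being small at the same points. A second measure is the Arakelov--Zhang pairing $(f,g)_{\AZ}$. It is the limit of $h_g$ along any sequence of distinct points on which $h_f$ tends to $0$, and it vanishes exactly when $f$ and $g$ have the same preperiodic points \cite{PST}. The two quantities are related by
\begin{equation}\label{eq: zhang}
\frac{\alpha\beta}{\alpha+\beta}\,(f,g)_{\AZ}\ \le\ Z_{\alpha,\beta}(f,g)\ \le\ \min(\alpha,\beta)\,(f,g)_{\AZ}.
\end{equation}
The upper bound comes from evaluating at preperiodic points. The lower bound is an instance of Zhang's inequality \cite{Zha92,Zha95}; see \cite[\S3.4]{CL}. In particular $\frac12 (f,g)_{\AZ}\le Z(f,g)\le (f,g)_{\AZ}$.

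The classical example is $h(x)+h(1-x)$, where $h$ is the Weil height, studied by Zhang and by Zagier \cite{Zag}. Here the pairing is $0.3230\ldots$, and Doche \cite{Doc} has placed $Z$ between $0.2482$ and $0.2545$. Morales \cite{Mor} treats the heights $h(x)+h(ax+b)$, and Ang and Yap \cite[Theorem 1.6]{AY} estimate $Z(f,g)$ for generic pairs of polynomials over $\Q$. Essential minima of toric heights are computed in \cite{BPS}, and general dual descriptions of the essential minimum are given in \cite{Bal,BMQS}. Sums of two dynamical heights are also the subject of a problem posed by Fili \cite[\S1]{Prob}. As far as we know, it has remained open whether the lower bound in (\ref{eq: zhang}) can be improved, either for all rational maps or for all polynomials, and which pairs attain the upper bound. We settle these questions here.

Our main theorem is that Zhang's inequality can always be improved for polynomials, and it gives the best constant.

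\begin{thm}\label{thm: polynomials}
Let $\alpha,\beta>0$. For all polynomials $f,g\in\Qbar[z]$ of degree at least $2$,
\[ Z_{\alpha,\beta}(f,g)\ \ge\ \Big(\alpha+\beta-\sqrt{\alpha^2+\beta^2}\Big)(f,g)_{\AZ}. \]
In particular $Z(f,g)\ge(2-\sqrt2)(f,g)_{\AZ}$. The constant is optimal for all $\alpha$ and $\beta$, even among pairs in which $f(z)=z^2$ and $g$ is conjugate to $f$ by an affine map over $\Q$.
\end{thm}

The theorem has a geometric form. When $(f,g)_{\AZ}>0$, let $\Lambda(f,g)\subset\R^2$ be the set of limits of $(h_f(x),h_g(x))/(f,g)_{\AZ}$ along sequences of distinct points. The inequalities (\ref{eq: zhang}) confine $\Lambda(f,g)$ to the region $\sqrt{s_1}+\sqrt{s_2}\ge1$, which is bounded by a parabola. For polynomials the parabola is replaced by a circle.

\begin{cor}\label{cor: circle}
Let $f$ and $g$ be polynomials with $(f,g)_{\AZ}>0$. Every $(s_1,s_2)\in\Lambda(f,g)\cap[0,1]^2$ satisfies
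\[ (1-s_1)^2+(1-s_2)^2\le1. \]
Every point of $[0,1]^2$ at which equality holds lies in the closure of the union of the sets $\Lambda(f,g)$, taken over pairs of quadratic polynomials.
\end{cor}

The inequality in Theorem \ref{thm: polynomials} comes from the smaller of the two escape rates. The function $\min(G_f,G_g)$ defines an arithmetic divisor which is orthogonal to both canonical divisors and has self-intersection $-(f,g)_{\AZ}$. We subtract a multiple of it before applying Zhang's inequality, in the spirit of a Zariski decomposition \cite{Moriwaki}. Optimality is proved by solving an interpolation problem with many multiple points on $\P^1\times\P^1$ and then specializing one coordinate. The same construction shows that no improvement is possible for rational maps.

\begin{thm}\label{thm: rational}
For all $\alpha,\beta>0$ the constant $\alpha\beta/(\alpha+\beta)$ in (\ref{eq: zhang}) is optimal, even among pairs in which $f(z)=z^2$ and $g$ is conjugate to $f$ by an element of $\mathrm{PGL}_2(\Q)$.
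\end{thm}

For equal weights the lower bound is in fact attained, and so are the rational values above it.

\begin{thm}\label{thm: exact}
Let $f\in\Z[z]$ be monic of degree at least $2$, and suppose that $0$ is an interior point of its complex filled Julia set. For every rational number $r\in[\frac12,1)$ there is a $\mathrm{PGL}_2(\Q)$-conjugate $g$ of $f$ with $Z(f,g)=r\,(f,g)_{\AZ}>0$.
\end{thm}

For instance, the essential minimum of $h(x)+h(y)$ on the curve $9xy-3x-3y+2=0$ is exactly $\log3$, and the corresponding pairing is $\log 9$.

We turn to the upper bound. A point $a$ is \textit{exceptional} for $f$ if its backward orbit is finite, so that $f^2$ is a polynomial in any coordinate with $a=\infty$. In that case we write $G^a_{f,v}$ for the $v$-adic escape rate of this polynomial, which is the Green function of the basin of $a$. We write $\Jcal_{f,v}$ for the Julia set of $f$ at $v$, taken in the Berkovich line when $v$ is finite.

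\begin{thm}\label{thm: upper}
Let $f$ and $g$ be rational maps with $(f,g)_{\AZ}>0$. Then $Z(f,g)=(f,g)_{\AZ}$ if and only if there are two distinct common preperiodic points $a$ and $b$ such that
\begin{enumerate}
\item $a$ is exceptional for $f$ and $b$ is exceptional for $g$;
\item at every place $v$ of a field of definition of $f,g,a,b$, the function $G^a_{f,v}+G^b_{g,v}$ is constant on $\Jcal_{f,v}\cup\Jcal_{g,v}$.
\end{enumerate}
In particular the upper bound is strict if one of the maps has no exceptional point. It is also strict for two polynomials, neither of which is conjugate to a power map.
\end{thm}

\begin{rem}
These theorems give the best bounds valid for all pairs. They do not compute $Z(f,g)$ for a prescribed pair such as Zagier's. We do not know whether the ratio $2-\sqrt2$ is attained by a pair of polynomials, and we do not classify the rational maps with ratio $1/2$.
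\end{rem}

\subsection{Outline}
Section \ref{sec: prelim} sets up the intersection pairing and states the results we quote about it. The inequality of Theorem \ref{thm: polynomials} is proved in Section \ref{sec: lower}. Its optimality is proved in Section \ref{sec: sharp}, together with Theorem \ref{thm: rational} and Corollary \ref{cor: circle}. Section \ref{sec: upper} is devoted to Theorem \ref{thm: upper}. In Section \ref{sec: examples} we compute $Z(f,g)$ exactly for some families, which gives Theorem \ref{thm: exact}.

\section{Preliminaries}\label{sec: prelim}

For a place $v$ of $K$ put $r_v=[K_v:\Q_v]/[K:\Q]$, and let $|\cdot|_v$ extend the usual absolute value on $\Q$. We denote by $\Aberk\subset\Pberk$ the Berkovich affine and projective lines over $\C_v$, which are $\C$ and the Riemann sphere when $v$ is Archimedean. At finite places $|z-y|_v$ stands for the Hsia kernel and $||z,y||_v$ for the spherical kernel. At Archimedean places $||z,y||_v$ is the chordal metric. The Laplacian is normalized by $\Delta\log|z-y|_v=\delta_y-\delta_\infty$. Our references for potential theory are \cite{BR} and \cite{Ran}. None of the quantities in the introduction changes when $K$ is enlarged, when $f$ and $g$ are replaced by iterates, or when both are conjugated by one M\"obius map.

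\subsection{Adelic Potentials}

\begin{defn}
An \textit{adelic potential} of degree $\deg u>0$ is a family $u=(u_v)$ of continuous subharmonic functions on $\Aberk$, invariant under the continuous automorphisms of $\C_v/K_v$, such that $u_v-(\deg u)\log^+|z|_v$ extends continuously to $\Pberk$ for all $v$ and vanishes for all but finitely many $v$.
\end{defn}

We write $\Delta u_v=\rho_{u,v}-(\deg u)\delta_\infty$, so that $\rho_{u,v}$ is a positive measure of mass $\deg u$ with continuous potential. If $u_v^\infty$ is the limit of $u_v-(\deg u)\log|z|_v$ at infinity, then
\begin{equation}\label{eq: riesz}
u_v(z)=u_v^\infty+\int\log|z-y|_v\,d\rho_{u,v}(y).
\end{equation}
For $x\in\Qbar$, the height $h_u(x)$ is the sum over $v$ of $r_v$ times the average of $u_v$ over the conjugates of $x$ over $K$. We set $h_u(\infty)=\sum_v r_vu_v^\infty$. The intersection number of two adelic potentials is
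\begin{equation}\label{eq: pairing}
u\cdot w=(\deg u)\,h_w(\infty)+\sum_v r_v\int u_v\,d\rho_{w,v}.
\end{equation}
It is symmetric by (\ref{eq: riesz}), and it extends bilinearly to differences of adelic potentials. We use Zhang's inequality in the following form.

\begin{prop}\label{prop: zhang}
Every adelic potential $u$ satisfies $\liminf h_u\ge \dfrac{u\cdot u}{2\deg u}$.
\end{prop}

\begin{proof}
Let $h_\rho$ be the Favre--Rivera-Letelier height of the adelic measure $\rho=\rho_u/\deg u$. Substituting (\ref{eq: riesz}) in its definition gives $(\deg u)h_\rho=h_u-u\cdot u/(2\deg u)$. By \cite[Th\'eor\`eme 1]{FRL}, $\liminf h_\rho\ge0$.
\end{proof}

We also need Balla\"y's theorem that the essential minimum is detected by small sections \cite[Theorem 1.2]{Bal}. On the projective line it reads as follows.

\begin{thm}[Balla\"y]\label{thm: ballay}
Let $u$ be an adelic potential of integer degree and let $c<\liminf h_u$. There are an integer $N\ge1$, a non-zero $P\in K[z]$ of degree at most $N\deg u$, and real numbers $c_v$, almost all zero, such that $\sum_v r_vc_v\ge c$ and $u_v-\frac1N\log|P|_v\ge c_v$ on $\Aberk$ for all $v$.
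\end{thm}

\subsection{Canonical Potentials}

Let $F$ be a homogeneous lift over $K$ of a rational map $f$ of degree $d\ge2$. The functions $G_{f,v}(z)=\lim d^{-n}\log\|F^n(z,1)\|_v$ form an adelic potential $G_f$ of degree $1$ whose height is $h_f$. Its measure at $v$ is the canonical measure $\mu_{f,v}$, whose support is $\Jcal_{f,v}$. Since $h_f$ is the height attached to the adelic measure $\mu_f$ \cite[Th\'eor\`eme 4]{FRL}, and $2(f,g)_{\AZ}$ is the energy of $\mu_f-\mu_g$ \cite[Theorem 9]{Fil}, we have
\begin{equation}\label{eq: basic intersections}
G_f\cdot G_f=0,\qquad G_f\cdot G_g=(f,g)_{\AZ}.
\end{equation}
Equivalently,
\begin{equation}\label{eq: local energies}
2(f,g)_{\AZ}=\sum_v r_vE_v,\qquad E_v=-\int(G_{f,v}-G_{g,v})\,d(\mu_{f,v}-\mu_{g,v}).
\end{equation}
Each $E_v$ is non-negative \cite[Propositions 2.6 and 4.5]{FRL}. If $v$ is finite and both measures are point masses, then $E_v$ is the path distance between the two points.

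For a polynomial $f$ we take $F=(Y^df(X/Y),Y^d)$. Then $G_{f,v}$ is the escape rate, which is non-negative and vanishes on $\Jcal_{f,v}$, and $h_f(\infty)=0$. More generally, if $b\in\P^1(K)$ is exceptional for $g$, then $G^b_{g,v}\ge0$ vanishes on $\Jcal_{g,v}$, has Laplacian $\mu_{g,v}-\delta_b$, and is a local height for $h_g$ away from $b$. Moving $b$ to infinity in (\ref{eq: pairing}) and (\ref{eq: basic intersections}) gives, for any rational map $f$,
\begin{equation}\label{eq: az exceptional}
(f,g)_{\AZ}=h_f(b)+\sum_v r_v\int G^b_{g,v}\,d\mu_{f,v}.
\end{equation}

\section{The Lower Bound for Polynomials}\label{sec: lower}

In this section $f$ and $g$ are polynomials and $A=(f,g)_{\AZ}$. Define, place by place,
\[ M=\max(G_f,G_g),\qquad m=\min(G_f,G_g)=G_f+G_g-M. \]
A maximum of subharmonic functions is subharmonic, so $M$ is an adelic potential of degree $1$.

\begin{lem}\label{lem: min}
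We have $m\cdot G_f=m\cdot G_g=0$ and $m\cdot m=-A$.
\end{lem}

\begin{proof}
The function $m_v$ vanishes on the supports of $\mu_{f,v}$ and $\mu_{g,v}$, and $h_f(\infty)=h_g(\infty)=0$. The first claim therefore follows from (\ref{eq: pairing}).

Next consider $G_f-m$ and $G_g-m$, which have degree $0$ and extend continuously to $\Pberk$. At each place, the first is non-zero only on the open set where $G_{f,v}>G_{g,v}$. The second vanishes identically on that set, so its Laplacian does not charge it. By (\ref{eq: pairing}), $(G_f-m)\cdot(G_g-m)=0$. Expanding this product gives $A+m\cdot m=0$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm: polynomials}]
Put $\lambda=\alpha+\beta-\sqrt{\alpha^2+\beta^2}$, so that $0<\lambda<\min(\alpha,\beta)$. Then
\[ u=\alpha G_f+\beta G_g-\lambda m=(\alpha-\lambda)G_f+(\beta-\lambda)G_g+\lambda M \]
is an adelic potential of degree $\alpha+\beta-\lambda$. Since $m\ge0$, we have $h_u\le\alpha h_f+\beta h_g$ on $\Qbar$. By (\ref{eq: basic intersections}) and Lemma \ref{lem: min}, $u\cdot u=(2\alpha\beta-\lambda^2)A$. The number $\lambda$ is a root of $\lambda^2-2(\alpha+\beta)\lambda+2\alpha\beta$, so $2\alpha\beta-\lambda^2=2\lambda(\alpha+\beta-\lambda)$. Proposition \ref{prop: zhang} now gives $Z_{\alpha,\beta}(f,g)\ge\liminf h_u\ge\lambda A$.
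\end{proof}

\section{Optimality of the Lower Bounds}\label{sec: sharp}

To bound an essential minimum from above we need infinitely many points of controlled height. As in \cite{Doc}, they will be preimages of roots of unity under a rational function. We construct this function over $\Q(t)$ and then specialize $t$.

\subsection{Forms With Prescribed Multiplicities}

Let $V$ be the space of binary forms of degree $D$ in $X,Y$ over $\Q$. Let $t_0\in\Q$ and $z\in\P^1(\Q)$, and choose a basis $L,L'$ of linear forms with $L(z)=0$. An element $P=\sum_jp_j(t)L^jL'^{D-j}$ of $V[t]$ has \textit{multiplicity at least $m$} at $(t_0,z)$ if $(t-t_0)^{(m-j)_+}$ divides $p_j$ for every $j$. Here $y_+=\max(y,0)$.

Fix integers $1\le m\le D$ and $0\le m'\le D$, and set
\[ \bar w=\frac{m(m+1)+m'(m'+1)}{2(D+1)}. \]
Given $c_1,c_2,\ldots\in\Q$, let $W_N\subset V[t]$ be the $\Q[t]$-module of forms with multiplicity at least $m$ at $(i,[c_i:1])$ and at least $m'$ at $(-i,[1:0])$, for $1\le i\le N$. The degrees in $t$ of a reduced basis of $W_N$ have average $\bar wN$. The key point is that they can all be kept close to this average.

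\begin{lem}\label{lem: balanced}
Suppose that $m'\le\bar w$. Choose the $c_i$ successively, each outside a certain finite set determined by the earlier choices. Then for every $N$ the module $W_N$ has a basis of degree at most $\bar wN+C\sqrt N$ in $t$, where $C=(D+1)\bar w$.
\end{lem}

\begin{proof}
The multiplicity conditions define a subsheaf $\Ecal_N$ of $V\otimes\Ocal$ on the projective $t$-line. It has rank $D+1$ and colength $(D+1)\bar wN$, and the sections of $\Ecal_N(e)$ are the elements of $W_N$ of degree at most $e$. Write $\Ecal_N\cong\bigoplus_{j=0}^D\Ocal(-d_j)$ with $d_0\le\dots\le d_D$. The splitting gives a basis $P_0,\dots,P_D$ of $W_N$ with $\deg_tP_j\le d_j$, and $\sum d_j=(D+1)\bar wN$. Put $\Phi_N=\sum_j(d_j-\bar wN)^2$. As $\Phi_0=0$, it suffices to prove that $\Phi_{N+1}\le\Phi_N+C^2$.

At $t=\pm(N+1)$ no condition has yet been imposed, so the $P_j$ specialize to a basis of $V$. Hence for $1\le k\le D+1$ the Wronskian of $P_0(N+1;x,1),\dots,P_{k-1}(N+1;x,1)$ is a non-zero polynomial in $x$. We require that $c=c_{N+1}$ be a root of none of these Wronskians.

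Let $\Fcal_k\subset\Ecal_N$ be the sum of the first $k$ summands, and let $\Fcal_k'=\Fcal_k\cap\Ecal_{N+1}$. The $\Fcal'_k$ form a flag of subbundles of $\Ecal_{N+1}$, with quotients $\Fcal'_{j+1}/\Fcal'_j\cong\Ocal(-d_j-\delta_j)$ for some integers $\delta_j\ge0$. The sum $\delta_0+\dots+\delta_{k-1}$ is the length of $\Fcal_k/\Fcal'_k$. At a point $t_0$, this length is the order of $\det B$, where $B$ is the matrix expressing a local basis of $\Fcal_k'$ in terms of $P_0,\dots,P_{k-1}$. Every $k\times k$ minor of the coordinates of that local basis is $\det B$ times the corresponding minor of $P_0,\dots,P_{k-1}$.

At $t_0=N+1$ use the basis $(X-cY)^jY^{D-j}$ of $V$ and the minor with indices $0,\dots,k-1$. For $P_0,\dots,P_{k-1}$ this minor is a unit, by the choice of $c$. For $\Fcal'_k$ it vanishes to order at least $\sum_{j<k}(m-j)_+$.

At $t_0=-(N+1)$ use the basis $X^jY^{D-j}$. Some minor of $P_0,\dots,P_{k-1}$ is a unit. The $j$th coordinate of a section of $\Ecal_{N+1}$ vanishes to order at least $(m'-D+j)_+$, which increases with $j$. So every minor for $\Fcal'_k$ vanishes to order at least $\sum_{j<k}(m'-D+j)_+$. Together these give
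\[ \sum_{j<k}\delta_j\ \ge\ \sum_{j<k}w_j,\qquad\text{where } w_j=(m-j)_++(m'-D+j)_+ . \]
For $k=D+1$ both sides equal $(D+1)\bar w$.

The sequence $w_j$ is convex, has average $\bar w$, and satisfies $w_D=m'\le\bar w$. The indices with $w_j\le\bar w$ therefore form a final segment, and all partial sums of $w_j-\bar w$ are non-negative. Hence $S_k=\sum_{j<k}(\delta_j-\bar w)\ge0$ for all $k$, and $S_{D+1}=0$. Summation by parts gives
\[ \sum_j(d_j-\bar wN)(\delta_j-\bar w)=-\sum_{k=1}^D(d_k-d_{k-1})S_k\le0. \]
Since $\sum_j(\delta_j-\bar w)^2\le\sum_j\delta_j^2\le C^2$, we obtain
\begin{equation}\label{eq: variance}
\sum_j\big(d_j+\delta_j-\bar w(N+1)\big)^2\le\Phi_N+C^2 .
\end{equation}

Finally let $\Ecal_{N+1}\cong\bigoplus\Ocal(-d'_j)$. The flag shows that $h^0(\Ecal_{N+1}(e))\le\sum_jh^0(\Ocal(e-d_j-\delta_j))$ for every integer $e$. Thus $\sum_j(y-d'_j)_+\le\sum_j(y-d_j-\delta_j)_+$ for all integers $y$, and then for all real $y$ by linear interpolation. The two sequences have the same sum, so $(d'_j)$ is majorized by $(d_j+\delta_j)$. By convexity $\Phi_{N+1}$ is at most the left side of (\ref{eq: variance}).
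\end{proof}

\subsection{Specialization}

\begin{prop}\label{prop: specialization}
Let $t_1,\dots,t_{2N}\in\Q$ be distinct, let $z_i\in\P^1(\Q)$, and let $0\le m_i\le D$. Suppose that the module of forms in $V[t]$ with multiplicity at least $m_i$ at each $(t_i,z_i)$ has a basis of degree at most $e$. Let $\gamma(t)$ be a $2\times2$ matrix over $\Q[t]$, with entries of degree at most $q$, such that $\det\gamma$ is a non-zero constant times $\prod_i(t-t_i)$ and $z_i$ is in the kernel of $\gamma(t_i)$. Put $e'=e+Dq-\sum_im_i$.

Let $f(z)=z^2$, and for large integers $T$ let $g_T=\gamma(T)^{-1}\circ f\circ\gamma(T)$. Then $(f,g_T)_{\AZ}>0$ for large $T$, and
\[ \limsup_{T\to\infty}\frac{Z_{\alpha,\beta}(f,g_T)}{(f,g_T)_{\AZ}}\le\frac{\alpha e+\beta e'}{ND}. \]
\end{prop}

\begin{proof}
Implied constants are independent of $T$ and of the root of unity $\zeta$ below. We may assume that the entries of $\gamma$ lie in $\Z[t]$. They have no common root, because $\det\gamma$ has simple zeros. So the greatest common divisor of the entries of $\gamma(T)$ is bounded.

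At a prime $p$, the measure $\mu_{f,p}$ is the point mass at the Gauss point, and $\mu_{g_T,p}$ is the point mass at its preimage under $\gamma(T)$. The distance between these points is $\log(\|\gamma(T)\|_p^2/|\det\gamma(T)|_p)$, where $\|\cdot\|_p$ is the largest absolute value of an entry. Summing over $p$ in (\ref{eq: local energies}) gives
\begin{equation}\label{eq: az lower}
(f,g_T)_{\AZ}\ge\tfrac12\log|\det\gamma(T)|-O(1)=N\log T-O(1).
\end{equation}

The given basis spans $V\otimes\Q(t)$. Let $P_1$ be one of its members, and let $P_2$ be a $\Q$-linear combination of its members which vanishes at no root of $P_1$. Then $P_1$ and $P_2$ are coprime forms over $\Q(t)$, of degree at most $e$ in $t$.

Let $\gamma^*$ be the adjugate of $\gamma$. The matrix $\gamma(t_i)$ has rank one, so the image of $\gamma^*(t_i)$ is the line $z_i$. If $L$ is a linear form vanishing at $z_i$, then $L\circ\gamma^*$ is therefore divisible by $t-t_i$. By the multiplicity conditions,
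\[ Q_j=\frac{P_j\big(t;\gamma^*(X,Y)\big)}{\prod_i(t-t_i)^{m_i}}\qquad(j=1,2) \]
lies in $V[t]$. Its degree in $t$ is at most $e'$.

For large $T$ the forms $P_1(T)$ and $P_2(T)$ are coprime. Let $\zeta$ be a root of unity, and let $x_1,\dots,x_D\in\P^1(\Qbar)$ be the roots of $P_1(T)-\zeta P_2(T)$. The points $\gamma(T)x_k$ are the roots of $Q_1(T)-\zeta Q_2(T)$. The coefficient vectors of these two forms have height at most $e\log T+O(1)$ and $e'\log T+O(1)$ respectively. The sum of the heights of the roots of a form differs from the height of its coefficients by an amount bounded in terms of $D$. Since $h_f=h$ and $h_{g_T}=h\circ\gamma(T)$, some root $x_k$ satisfies
\[ \alpha h_f(x_k)+\beta h_{g_T}(x_k)\le\frac{\alpha e+\beta e'}{D}\log T+O(1). \]
Different $\zeta$ give different roots, by coprimality. So the right side bounds $Z_{\alpha,\beta}(f,g_T)$, and we conclude with (\ref{eq: az lower}).
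\end{proof}

\subsection{The Optimal Constants}

\begin{proof}[Proof of optimality in Theorem \ref{thm: polynomials}]
Put $(\theta_1,\theta_2)=(\alpha,\beta)/\sqrt{\alpha^2+\beta^2}$. For $D\ge1$ let $n=\lceil\theta_1D\rceil$, $m=\lceil\theta_2D\rceil$ and $m'=D-n$. The hypothesis $m'\le\bar w$ of Lemma \ref{lem: balanced} is equivalent to
\[ m(m+1)+n(n+1)\ge D(D+1), \]
and this holds because $m^2+n^2\ge D^2$ and $m+n\ge D$. Choose the $c_i$ as in that lemma, and let
\[ \gamma=\begin{pmatrix}\gamma_1&\gamma_2\\0&\gamma_3\end{pmatrix},\qquad\gamma_1=\prod_{i=1}^N(t+i),\qquad\gamma_3=\prod_{i=1}^N(t-i), \]
where $\gamma_2$ has degree less than $N$ and $\gamma_2(i)=-c_i\gamma_1(i)$ for $1\le i\le N$. Then $\gamma(i)$ kills $[c_i:1]$ and $\gamma(-i)$ kills $[1:0]$. Proposition \ref{prop: specialization} applies with $q=N$, $e=\bar wN+C\sqrt N$ and $\sum m_i=N(m+m')$. The map $\gamma(T)$ is affine, so $g_T$ is a polynomial.

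Let $N\to\infty$ and then $D\to\infty$. Using $\theta_1^2+\theta_2^2=1$, we find
\[ \frac e{ND}\to\frac{\theta_2^2+(1-\theta_1)^2}2=1-\theta_1,\qquad\frac{e'}{ND}\to(1-\theta_1)+1-\theta_2-(1-\theta_1)=1-\theta_2. \]
The infimum of $Z_{\alpha,\beta}(f,g)/(f,g)_{\AZ}$ is thus at most $\alpha(1-\theta_1)+\beta(1-\theta_2)=\alpha+\beta-\sqrt{\alpha^2+\beta^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: rational}]
Put $\theta=\beta/(\alpha+\beta)$. We apply Lemma \ref{lem: balanced} twice, with $2N$ in place of $N$. The first application has $(D,m,m')=(D,\lceil\theta D\rceil,0)$ and the second has $(D,m,m')=(1,1,0)$. Each excludes finitely many values at each step, so we may use the same $c_i$ in both.

The first gives $e=Nm(m+1)/(D+1)+O(\sqrt N)$. The second gives a basis, of degree at most $q=N+O(\sqrt N)$, for the linear forms vanishing at all the points $(i,[c_i:1])$. Let $\gamma$ have these two forms as its rows. The quotient by their span is $\bigoplus_i\Q[t]/(t-i)$, so $\det\gamma$ is a constant times $\prod_{i\le2N}(t-i)$. Thus Proposition \ref{prop: specialization} applies, with $\sum m_i=2Nm$. As $N\to\infty$ and then $D\to\infty$, we have $e/(ND)\to\theta^2$ and $e'/(ND)\to\theta^2+1-2\theta$. The resulting bound is $\alpha\theta^2+\beta(1-\theta)^2=\alpha\beta/(\alpha+\beta)$.
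\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: circle}]
Let $(s_1,s_2)\in\Lambda(f,g)\cap[0,1]^2$. The inequality is clear if $s_1$ or $s_2$ equals $1$. Otherwise apply Theorem \ref{thm: polynomials} with $\alpha=1-s_1$ and $\beta=1-s_2$. This gives $\alpha^2+\beta^2\le\sqrt{\alpha^2+\beta^2}$, as required.

It follows that every $\Lambda(f,g)$ lies in the closed set $\Omega$ of points with $s_1,s_2\ge0$ and $(1-s_1)_+^2+(1-s_2)_+^2\le1$. Let $\theta_1,\theta_2>0$ with $\theta_1^2+\theta_2^2=1$. The function $\theta_1s_1+\theta_2s_2$ is proper on $\Omega$ and attains its minimum only at $(1-\theta_1,1-\theta_2)$. By the optimality in Theorem \ref{thm: polynomials}, this minimum is approached by points of sets $\Lambda(f,g)$ with $f$ and $g$ quadratic. Such points must converge to $(1-\theta_1,1-\theta_2)$. The endpoints of the arc follow by taking closures.
\end{proof}

\section{Equality in the Upper Bound}\label{sec: upper}

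We now prove Theorem \ref{thm: upper}. Write $A=(f,g)_{\AZ}>0$, $\nu_v=\mu_{f,v}+\mu_{g,v}$ and $\Jcal_v=\Jcal_{f,v}\cup\Jcal_{g,v}=\supp\nu_v$. By (\ref{eq: zhang}), only finitely many points satisfy $h_f+h_g<A/4$. So the set $S$ of common preperiodic points is finite, and $h_f+h_g$ has a positive lower bound off $S$. Let $E_f$ and $E_g$ be the exceptional sets. Recall that $E_f$ has at most two points, and that it has two exactly when $f$ is conjugate to a power map. We enlarge $K$ so that all points of $S\cup E_f\cup E_g$ are $K$-rational, and we pass to second iterates so that exceptional points are fixed.

One direction is short. Suppose that $a$ and $b$ satisfy the conditions of the theorem, and let $c_v$ be the value of $G^a_{f,v}+G^b_{g,v}$ on $\Jcal_v$. This function is superharmonic off $\Jcal_v$, so it is at least $c_v$ everywhere by the minimum principle. Hence $h_f+h_g\ge\sum_vr_vc_v$ away from $a$ and $b$. On $\Jcal_{f,v}$ we have $G^b_{g,v}=c_v$, and $h_f(b)=0$. So (\ref{eq: az exceptional}) gives $A=\sum_vr_vc_v$, and $Z(f,g)=A$.

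For the rest of this section we assume that $Z(f,g)=A$.

\subsection{A Limiting Divisor}

\begin{prop}\label{prop: limit divisor}
There is a positive measure $\tau$ of mass $2$ on $S$ with the following property. At every place $v$ there is a continuous function $w_v:\Pberk\to(-\infty,+\infty]$ with $\Delta w_v=\nu_v-\tau$ which vanishes on $\Jcal_v$ and equals $+\infty$ on $\supp\tau$. In particular $\supp\tau$ is disjoint from $\Jcal_v$.
\end{prop}

\begin{proof}
Apply Theorem \ref{thm: ballay} to $G_f+G_g$ with $c=A-1/n$. We obtain $N_n$, $P_n$ and $c_{n,v}$ such that
\[ w_{n,v}=G_{f,v}+G_{g,v}-\frac1{N_n}\log|P_n|_v-c_{n,v}\ge0. \]
Regard $P_n$ as a form of degree $2N_n$, and let $\tau_n$ give mass $1/N_n$ to each of its roots in $\P^1(\Qbar)$, counted with multiplicity. Then $\tau_n$ has mass $2$ and $\Delta w_{n,v}=\nu_v-\tau_n$.

Integrate each term of $w_{n,v}$ against $\mu_{f,v}$ and sum over $v$ with weights $r_v$. By (\ref{eq: pairing}) and (\ref{eq: basic intersections}), the terms $G_f$ and $G_g$ contribute $-h_f(\infty)$ and $A-h_f(\infty)$. By (\ref{eq: riesz}) and the product formula, $N_n^{-1}\log|P_n|$ contributes $\int h_f\,d\tau_n-2h_f(\infty)$. Therefore
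\[ \int h_f\,d\tau_n+\sum_vr_v\int w_{n,v}\,d\mu_{f,v}=A-\sum_vr_vc_{n,v}\le\frac1n . \]
The same holds for $g$, and all terms on the left are non-negative. It follows that the mass of $\tau_n$ outside $S$ tends to $0$, and that $w_{n,v}\to0$ in $L^1(\nu_v)$ for each $v$. Passing to a subsequence, we may assume that $\tau_n$ converges in total variation to a measure $\tau$ on $S$.

Fix $v$. The function $\psi=G_{f,v}+G_{g,v}+2\log||z,\infty||_v$ is continuous on $\Pberk$, and
\[ w_{n,v}=\psi+p_n+k_n,\qquad p_n(z)=-\int\log||z,y||_v\,d\tau_n(y), \]
for some constants $k_n$. Define $p$ from $\tau$ in the same way. As $\nu_v$ has continuous potential, $-\int\log||z,y||_v\,d\nu_v(z)$ is bounded in $y$, and so $p_n\to p$ in $L^1(\nu_v)$. Hence $k_n$ converges to some $k$, and $w_v=\psi+p+k$ vanishes $\nu_v$-almost everywhere. By continuity it vanishes on $\Jcal_v$.
\end{proof}

\subsection{Archimedean Considerations}

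Fix an Archimedean place and omit it from the notation. For a compact non-polar set $X\subset\P^1(\C)$ and $s\notin X$, let $\omega_X(s,\cdot)$ be the harmonic measure at $s$ of the component of $\P^1(\C)\setminus X$ containing $s$. We use a theorem of Lopes \cite{Lop}, see also \cite[Theorem 1]{OS}: if $\infty$ is a fixed point in the Fatou set of $f$ and $\omega_{\Jcal_f}(\infty,\cdot)=\mu_f$, then $f$ is a polynomial. The ergodicity in the next proof goes back to Lalley \cite{Lal}.

\begin{lem}\label{lem: singular}
If $s\notin\Jcal_f$ is preperiodic and not exceptional for $f$, then $\omega_{\Jcal_f}(s,\cdot)$ and $\mu_f$ are mutually singular.
\end{lem}

\begin{proof}
Write $\omega_z=\omega_{\Jcal_f}(z,\cdot)$. Since $f$ maps Fatou components properly onto Fatou components, $f_*\omega_z=\omega_{f(z)}$. Replacing $f$ by an iterate, we may assume that $y=f(s)$ is fixed. Then $\omega_y$ is invariant, and $y$ is not exceptional.

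If $B\subset\Jcal_f$ is a Borel set with $f^{-1}(B)=B$, then $z\mapsto\omega_z(B)$ is an $f$-invariant harmonic function on the Fatou component of $y$. This component is an attracting basin or a Siegel disc, so the function is constant. A constant harmonic measure is $0$ or $1$. Thus $\omega_y$ is ergodic. So is $\mu_f$ \cite{Lju}, and $\omega_y\ne\mu_f$ by Lopes' theorem. Hence there is a set $B$ with $\mu_f(B)=1$ and $\omega_y(B)=0$. Then $\mu_f(f^{-1}B)=1$ and $\omega_s(f^{-1}B)=0$.
\end{proof}

\begin{lem}\label{lem: masses}
We have $\tau(E_f)\ge1$, $\tau(E_g)\ge1$ and $\supp\tau\subset E_f\cup E_g$. If $f$ is conjugate to a power map, then $\supp\tau\subset E_f$, and likewise for $g$.
\end{lem}

\begin{proof}
By the maximum principle, the function $w$ of Proposition \ref{prop: limit divisor} is the sum of the Green functions of $\P^1(\C)\setminus\Jcal$ with poles $s\in\supp\tau$ and weights $\tau(s)$. Taking Laplacians,
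\begin{equation}\label{eq: balayage}
\mu_f+\mu_g=\sum_{s\in\supp\tau}\tau(s)\,\omega_{\Jcal}(s,\cdot).
\end{equation}
On Borel subsets of $\Jcal_f$ we have $\omega_\Jcal(s,\cdot)\le\omega_{\Jcal_f}(s,\cdot)$, since $\Jcal_f\subset\Jcal$. By Lemma \ref{lem: singular}, there is a set $B\subset\Jcal_f$ with $\mu_f(B)=1$ and $\omega_\Jcal(s,B)=0$ for all $s\in\supp\tau\setminus E_f$. Evaluating (\ref{eq: balayage}) on $B$ gives $\tau(E_f)\ge1$, and similarly $\tau(E_g)\ge1$.

If $s\in\supp\tau$ were in neither $E_f$ nor $E_g$, then $\omega_\Jcal(s,\cdot)$ would be singular to both $\mu_f$ and $\mu_g$, contradicting (\ref{eq: balayage}). The last claim holds because the non-exceptional preperiodic points of a power map lie in its Julia set.
\end{proof}

\subsection{Proof of Theorem \ref{thm: upper}}

Suppose first that $E_f=E_g$ consists of two points, which we move to $a=\infty$ and $b=0$. At any place $v$, the escape rates are $G^a_{f,v}=\log^+(|z|_v/R)$ and $G^b_{g,v}=\log^+(R'/|z|_v)$ for some $R,R'>0$, and $|z|_v$ equals $R$ on $\Jcal_{f,v}$ and $R'$ on $\Jcal_{g,v}$. Their sum is $\log^+(R'/R)$ on both Julia sets, so the conditions of the theorem hold.

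In all other cases we show that $\tau=\delta_a+\delta_b$ with $a\in E_f$, $b\in E_g$ and $a\ne b$. This suffices. Indeed $a,b\in S$, and at every place $G^a_{f,v}+G^b_{g,v}$ has the same Laplacian as $w_v$, so it is constant on $\Jcal_v$. We continue to work at a fixed Archimedean place, and we write $\Kcal_f$ and $\Kcal_g$ for the filled Julia sets of polynomials.

\textit{Case 1: one of the maps, say $f$, is conjugate to a power map.} By Lemma \ref{lem: masses} we may choose the coordinate so that $E_f=\{0,\infty\}$ and $\infty\in E_g$. Then $g$ is a polynomial, and $0\notin E_g$ because $E_g\ne E_f$. The same lemma gives $\tau=\theta\delta_0+(2-\theta)\delta_\infty$ with $0\le\theta\le1$. If $\theta=1$, we are done with $a=0$ and $b=\infty$.

Assume that $\theta<1$, and let $\Jcal_f$ be the circle $|z|=R$. Comparing Laplacians,
\[ w=G_g+\chi-c,\qquad\chi(z)=(1-\theta)\log^+\frac{|z|}R+\theta\log^+\frac R{|z|}, \]
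for a constant $c$. Thus $G_g=c$ on $\Jcal_f$ and $\chi=c$ on $\Jcal_g$. If $c>0$ or $\theta>0$, then $\Jcal_g$ lies in the union of at most two circles centered at $0$. If $c=\theta=0$, then $\Jcal_g$ lies in the disc $|z|\le R$, whose boundary lies in $\Kcal_g$, and so $\Jcal_g=\Jcal_f$. In either case $\Jcal_g$ is an infinite invariant set, so $|g|$ takes a single value at infinitely many points of one circle centered at $0$. Then $|g|$ is constant on that circle, and $g$ is a monomial. This contradicts $0\notin E_g$.

\textit{Case 2: neither map is conjugate to a power map.} By Lemma \ref{lem: masses}, $E_f=\{a\}$ and $E_g=\{b\}$. If $a\neq b$, then $\tau=\delta_a+\delta_b$ and we are done. Assume that $a=b=\infty$. Then $\tau=2\delta_\infty$ and $w=G_f+G_g-c$. Hence $G_g=c$ on $\Jcal_f$ and $G_f=c$ on $\Jcal_g$, and $c\ge0$.

If $c=0$, then $\Kcal_f=\Kcal_g$, so $f$ and $g$ have the same Julia set, which is not a circle. If it is a segment, both maps are Chebyshev polynomials up to sign in the same coordinate. Otherwise each is an iterate of one polynomial composed with a symmetry of the Julia set, and these symmetries form a finite group \cite{SS}. In both cases $f$ and $g$ have the same preperiodic points, contrary to $A>0$.

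If $c>0$, the level set $\{G_g=c\}$ is a finite union of closed immersed real-analytic curves. One of them, $\Gamma$, contains infinitely many points of $\Jcal_f$. For each $n$, the function $G_g\circ f^n$ is continuous on $\Gamma$, is real-analytic wherever it is positive, and equals $c$ at those points. It therefore equals $c$ on all of $\Gamma$. So the orbit of $\Gamma$ under $f$ is bounded, and $\Gamma\subset\Kcal_f$. Let $U$ be a bounded component of $\C\setminus\Gamma$. Then $U\subset\Kcal_f$ by the maximum principle. Also $U$ meets $\Kcal_g$, since otherwise $G_g$ would be harmonic and constant on $U$. As $\partial U$ is disjoint from $\Kcal_g$, the set $U$ contains a point of $\Jcal_g$. At that point $G_f$ equals both $0$ and $c$, a contradiction.

This proves the equivalence in Theorem \ref{thm: upper}. For the final assertion, note that $\infty$ is the only exceptional point of a polynomial which is not conjugate to a power map, while the theorem requires $a\ne b$. \qed

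\section{Examples}\label{sec: examples}

\subsection{Conjugation by an Involution}

The following computation proves Theorem \ref{thm: exact}, since every rational $r\in[\frac12,1)$ has the form $1-k/n$ with $n\ge2k\ge2$. As in \cite[\S6.2]{BMR}, the upper bound on the essential minimum comes from the Fekete--Szeg\H{o} theorem \cite{FS}. It states that if a compact subset of $\C$ is symmetric about the real axis and has capacity at least $1$, then each of its neighborhoods contains infinitely many complete sets of conjugate algebraic integers.

\begin{prop}\label{prop: involution}
Let $f\in\Z[z]$ be monic of degree at least $2$, and suppose that its complex filled Julia set $\Kcal_f$ contains the disc $|z|\le\delta$. Let $p>1/\delta$ be an odd prime with $p^{-1}+p^{-2}/(\delta-p^{-1})<\delta$. For integers $n\ge2k\ge2$ put
\[ b=p^{-k},\qquad\iota(z)=b-\frac{p^{-n}}{z-b},\qquad g=\iota\circ f\circ\iota. \]
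Then $(f,g)_{\AZ}=n\log p$ and $Z(f,g)=(n-k)\log p$.
\end{prop}

\begin{proof}
The map $\iota$ is an involution exchanging $b$ and $\infty$. So $h_g=h_f\circ\iota$ and $G^b_{g,v}=G_{f,v}\circ\iota$. At every prime $\ell$ we have $G_{f,\ell}=\log^+|z|_\ell$. By the choice of $p$, the involution sends $\{|z|\ge\delta\}$ into the interior of $\Kcal_f$. Put $\sigma_0=p^{-k}+p^{k-n}$, so that $|\sigma_0|_p=p^{n-k}$ and $\iota(z)=b(z-\sigma_0)/(z-b)$.

We evaluate (\ref{eq: az exceptional}). First, $h_f(b)=k\log p$. The Archimedean integral vanishes because $\iota(\Jcal_f)\subset\Kcal_f$. At $\ell\ne p$ the integral vanishes because $\iota$ has good reduction. At $p$ the absolute value of $\iota$ at the Gauss point is $p^{n-k}$. Hence $(f,g)_{\AZ}=n\log p$.

For $x\ne b,\infty$ put $\sigma=x+\iota(x)$. Then $x$ and $\iota(x)$ are the roots of $X^2-\sigma X+b(\sigma-\sigma_0)$. So $G_{f,v}(x)+G_{f,v}(\iota x)$ is a function $\phi_v(\sigma)\ge0$, and $h_f(x)+h_g(x)$ is the sum over $v$ of the averages of $\phi_v$ over the conjugates of $\sigma$. By Gauss's lemma, $\phi_\ell(\sigma)=\log\max(1,|\sigma|_\ell,|b(\sigma-\sigma_0)|_\ell)$ at each prime. This gives
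\[ \phi_\ell(\sigma)=\log^+|\sigma-\sigma_0|_\ell\quad(\ell\ne p),\qquad\phi_p(\sigma)=\log\max\big(p^{n-k},\,p^k|\sigma-\sigma_0|_p\big). \]
In particular $Z(f,g)\ge(n-k)\log p$.

The function $\phi_\infty$ is continuous on $\C$. Where it is positive, one root lies outside $\Kcal_f$ and the other lies in the interior of $\Kcal_f$, so $\phi_\infty$ is harmonic there. Since $f$ is monic, $\phi_\infty(\sigma)=\log|\sigma|+o(1)$ as $\sigma\to\infty$. Thus $\phi_\infty$ is the Green function of the compact set $E=\{\phi_\infty=0\}$, which has capacity $1$ and is symmetric about the real axis.

Given $\epsilon>0$, apply the Fekete--Szeg\H{o} theorem to $E-\sigma_0$. There are infinitely many $\sigma$ such that $\sigma-\sigma_0$ is an algebraic integer and $\phi_\infty<\epsilon$ at all conjugates of $\sigma$. As $k\le n-k$, the corresponding points $x$ satisfy $h_f(x)+h_g(x)<(n-k)\log p+\epsilon$.
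\end{proof}

Take $f(z)=z^2$, $\delta=1$, $p=3$, $k=1$ and $n=2$. Then $\iota(x)=(3x-2)/(9x-3)$, whose graph is the curve $9xy-3x-3y+2=0$ of the introduction.

\subsection{Pairs Attaining the Upper Bound}

The first case in the proof of Theorem \ref{thm: upper} covers pairs such as $z^2$ and $2z^2$. There are also examples in which only one map is a power map. Let
\[ f(z)=z^2,\qquad g(z)=\frac{z^2}N-N, \]
where $N$ is a positive integer, and take $a=0$ and $b=\infty$. Both points are preperiodic for both maps. The map $g$ is conjugate by $z\mapsto Nz$ to $z^2-1$, whose filled Julia set contains a neighborhood of $0$. For large $N$, therefore, the closed unit disc lies in the interior of $\Kcal_g$, and $G^0_{f,\infty}+G^\infty_{g,\infty}$ vanishes on both complex Julia sets.

At a prime $p$ this function is $\log^+|1/z|_p+\log^+|z/N|_p$. The two Julia sets are the points given by the discs about $0$ of radii $1$ and $|N|_p$, and the function equals $-\log|N|_p$ at both. Theorem \ref{thm: upper} and (\ref{eq: az exceptional}) give $Z(f,g)=(f,g)_{\AZ}=\log N$.

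\end{document}
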